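\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cyl}{\mathscr{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{The variational formula for Sine-Gordon EQFT at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

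\begin{abstract}
We consider the massive Sine-Gordon model on the plane with $\beta^2<4\pi$. For small coupling $\lambda$, Barashkov expressed the Laplace transform of the infinite volume measure as the value of a stochastic control problem. We prove such a formula for every $\lambda\in\R$, and show that an infinite volume state admits one if and only if it is pure. We also obtain semiclassical large deviations for every $\lambda$, including the regime with two phases. The proof of the formula needs neither convexity nor decay of correlations. It rests on the fact that, for the resolvent decomposition of the covariance, the Bou\'e--Dupuis functional is a local energy with a comparison principle.
\end{abstract}

\section{Introduction}

The subject of this article is the massive Sine-Gordon measure on the plane, given formally by
\begin{equation}\label{eq:formal}
\mathrm{d}\nu=\frac1Z\exp\Big(-\lambda\int_{\R^2}\wick{\cos\beta\varphi}\dd x\Big)\dd\mu .
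\end{equation}
Here $\mu$ is the Gaussian Free Field with covariance $(m^2-\Delta)^{-1}$, $m>0$, and the brackets denote Wick ordering with respect to $\mu$. We assume $\beta>0$ and $\beta^2<4\pi$, so that Wick ordering suffices to define the interaction in a bounded region \cite{JSW}. Our concern is the infinite volume. There the density in \eqref{eq:formal} has no meaning, and for large $\lambda>0$ one expects more than one phase \cite{Col}. Infinite volume measures were constructed in \cite{Fr,FSe}, and for $\lambda<0$ by correlation inequalities in \cite{FP}.

Barashkov and Gubinelli \cite{BG1} introduced a variational approach to Euclidean fields based on the Bou\'e--Dupuis formula \cite{BoD}. In \cite[eq.~(5)]{BG2} they proposed that in infinite volume the Laplace transform should be the infimum of a relative cost over controls that decay in space. They proved this for the exponential interaction, which is convex. For nonconvex interactions they identified the stability of the optimal control under local perturbations as the obstacle. Barashkov \cite{Bar} proved the formula for the Sine-Gordon model with $\beta^2<4\pi$ and $|\lambda|$ small, where the control problem is effectively convex, and deduced semiclassical large deviations. Gubinelli and Meyer \cite{GM} extended both results to $\beta^2<6\pi$, again for small $|\lambda|$. For general $\lambda$ there are finite volume constructions for larger $\beta$ \cite{Pel,Mey} and infinite volume constructions along subsequences \cite{GM,GP}. To our knowledge there is no infinite volume variational formula for general $\lambda$.

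Here we remove the restriction on $\lambda$ from the variational formula and the large deviation principle of \cite{Bar}. Several of our tools come from elsewhere. The resolvent, or Pauli--Villars, decomposition preserves ferromagnetism, which was exploited for $\varphi^4$ in \cite{BD}. It corresponds to Eldan's stochastic localization \cite{Eld,BBD}, which was used in \cite{NSZ} to write an Ising measure as a function of independent noise. The variance bound \eqref{eq:mmse} comes from reading localization as a noisy observation \cite{EM}. The bound on the optimal drift is that of \cite[Theorem 1]{Bar}, which we prove again for our decomposition. Comparison of minimizers by submodularity is classical \cite{Top}, and so are plus and minus states in field theory \cite{FSi}. For the two-phase regime we use the Peierls argument with chessboard estimates \cite{GJS,FILS}, which was combined with the Bou\'e--Dupuis formula in \cite{CGW}.

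\subsection{Results}

We write $L=m^2-\Delta$, $\br t=m^2+t$ and $\kappa=\beta^2/8\pi<1/2$, and $D_R$ is the disc of radius $R$ about the origin. All measures live on $\cX$, the space $H^{-1}$ with weight $(1+|x|)^{-n}$ for a large fixed $n$.

\begin{definition}
For $\rho,h\in C_c^\infty(\R^2)$ with $0\le\rho\le1$ let
\[
\mathrm{d}\nu^{\rho,h}=\frac1{Z^{\rho,h}}\exp\big(-V^\rho(\varphi)+\varphi(h)\big)\dd\mu,\qquad V^\rho(\varphi)=\lambda\int\rho\,\wick{\cos\beta\varphi}\dd x .
\]
A sequence $(\rho_k,h_k)$ is \emph{admissible} if $\sup_k\|h_k\|_\infty<\infty$ and, on every disc, $\rho_k=1$ and $h_k=0$ for large $k$. An \emph{infinite volume state} is a weak limit $\nu$ of $\nu^{\rho_k,h_k}$ along an admissible sequence. It is \emph{pure} if every bounded measurable $G$ that satisfies $G(\cdot+g)=G$ $\nu$-a.s.\ for each $g\in C_c^\infty$ is $\nu$-a.s.\ constant.
\end{definition}

The limit $\rho\to1$ of \cite{Bar} is the case $h_k=0$. The sources $h_k$ act as boundary conditions. Purity is the usual ergodicity property of extremal Gibbs states, cf.\ \cite{AKR}. It implies that the tail $\sigma$-field is trivial.

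Let $B$ be a cylindrical Brownian motion on $L^2(\R^2)$, with augmented filtration $(\cF_t)$ and conditional expectations $\E_t$. Put
\[
J_t=(L+t)^{-1},\qquad W_t=\int_0^tJ_s\dd B_s,\qquad I_t(u)=\int_0^tJ_su_s\dd s,
\]
and $W=W_\infty$, $I=I_\infty$. Since $\int_0^\infty J_t^2\dd t=L^{-1}$, the law of $W$ is $\mu$. Let $\HH_a$ be the space of adapted $u$ with $\E\int_0^\infty\|u_t\|_{L^2}^2\dd t<\infty$. Fix $0<\gamma<m$ and let $\HH_\gamma=\{v:e^{\gamma|x|}v\in\HH_a\}$. The Bou\'e--Dupuis formula reads
\[
-\log Z^{\rho,h}=\inf_{u\in\HH_a}\E\Big[V^\rho(W+I(u))-\br{h,I(u)}+\frac12\int_0^\infty\|u_t\|_{L^2}^2\dd t\Big].
\]
We write $\psi^{\rho,h}=I(u)$ for the shift produced by the optimal $u$.

Our starting point is that this problem can be written in terms of the shift $\psi$ alone (Lemma~\ref{lem:local}). It then becomes the minimization of a local energy. Where $\rho=1$ and $h=0$ the energy density is
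\begin{equation}\label{eq:density}
e(\psi)=\E\Big[\frac12|\nabla\psi|^2+\frac{m^2}2\psi^2+\frac12\int_0^\infty|\psi-\E_t\psi|^2\dd t+\lambda\wick{\cos\beta(W+\psi)}\Big].
\end{equation}
The expectation of the last term makes sense pointwise in $x$ (Lemma~\ref{lem:cos}). Let $\cH$ be the space of random functions for which the quadratic part of $e$ is integrable, and let $\cH_c$ consist of those supported in some deterministic disc. For $\psi\in\cH_{\mathrm{loc}}$ and $\eta\in\cH_c$ set
\[
\cA_\psi(\eta)=\int\big(e(\psi+\eta)-e(\psi)\big)\dd x .
\]
We call $\psi$ a \emph{local minimizer} (in an open set $D$) if $\cA_\psi(\eta)\ge0$ for all $\eta\in\cH_c$ (with support in $D$).

\begin{theorem}\label{thm:coupling}
Let $\lambda\in\R$.
\begin{enumerate}
\item There are a largest bounded local minimizer $\psi^+$ and a smallest one $\psi^-$. Each is the a.s.\ limit of $\psi^{\rho_k,h_k}$ along some admissible sequence. Along every admissible sequence
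\[
\psi^-\le\liminf_k\psi^{\rho_k,h_k}\le\limsup_k\psi^{\rho_k,h_k}\le\psi^+ .
\]
Moreover $\psi^\pm=I(\bar u^\pm)$ for adapted $\bar u^\pm$ with $\|\bar u_t^\pm\|_{\infty}\le C\br t^{\kappa-1}$.
\item The law of $(W,\psi^\pm)$ is Euclidean invariant. The infinite volume states $\nu^\pm=\mathrm{Law}(W+\psi^\pm)$ are reflection positive and are exchanged by $\varphi\mapsto-\varphi$.
\item There is $\lambda_0=\lambda_0(m,\beta)>0$ such that $\psi^+=\psi^-$ for all $\lambda\in(-\infty,\lambda_0)$.
\end{enumerate}
\end{theorem}

The next statement is our main result.

\begin{theorem}\label{thm:main}
Let $\lambda\in\R$, and let $(\nu,\psi,\bar u)$ be $(\nu^+,\psi^+,\bar u^+)$ or $(\nu^-,\psi^-,\bar u^-)$. For every bounded measurable $f:\cX\to\R$,
\begin{equation}\label{eq:control}
-\log\nu(e^{-f})=\inf_{v\in\HH_\gamma}\bar F^f(v),
\end{equation}
where
\begin{align*}
\bar F^f(v)={}&\E f\big(W+I(\bar u)+I(v)\big)+\E\int_0^\infty\Big(\br{\bar u_t,v_t}+\frac12\|v_t\|_{L^2}^2\Big)\dd t\\
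&+\lambda\int\E\Big[\wick{\cos\beta(W+I(\bar u)+I(v))}-\wick{\cos\beta(W+I(\bar u))}\Big]\dd x .
\end{align*}
The formula also holds in the local form
\begin{equation}\label{eq:main}
-\log\nu(e^{-f})=\inf_{\eta\in\cH_c}\big\{\E f(W+\psi+\eta)+\cA_\psi(\eta)\big\}.
\end{equation}
\end{theorem}

Suppose that $\psi^+=\psi^-$, for instance that $\lambda<\lambda_0$. Then for continuous $f$ the left side of \eqref{eq:control} equals $\lim_{\rho\to1}-\log\nu^{\rho,0}(e^{-f})$, which is the quantity in \cite[Theorem 2]{Bar}. Theorem~\ref{thm:main} also applies at a critical point and when phases coexist. We can moreover say exactly which states have such a description.

\begin{theorem}\label{thm:pure}
Let $\lambda\in\R$ and let $\nu$ be an infinite volume state. The following are equivalent.
\begin{enumerate}
\item $\nu$ is pure.
\item On some filtered probability space with a cylindrical Brownian motion there is a regular $\psi$ (Definition~\ref{def:regular}) such that $W+\psi$ has law $\nu$ and \eqref{eq:main} holds for all bounded measurable $f$.
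\end{enumerate}
\end{theorem}

In particular $\nu^\pm$ are pure, and hence mixing under translations, for every $\lambda$.

The difficulty in \eqref{eq:main} is to find nearly optimal $\eta$ of compact support. Near a critical point the response of the optimal shift to $f$ may decay slowly, so we let the control respond to $f$ only after a small time $\tau$. By the comparison principle, the mean absolute response is then at most the mean response to a linear source. The latter has $L^2(\R^2)$ norm $O(\tau^{-1/2})$ for every $\lambda$. In two dimensions a square integrable function has small integral over some annulus of unit width, and there we cut the response off. The discarded part has nonnegative cost, and purity lets us send $\tau$ to $0$.

Finally we consider the semiclassical limit. For $0<\hbar\le1$, a subscript $\hbar$ on a measure means that $(\beta,\lambda)$ is replaced by $(\hbar^{1/2}\beta,\lambda/\hbar)$ and the field is multiplied by $\hbar^{1/2}$. Formally this gives the weight $e^{-S/\hbar}$, where
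\[
S(z)=\int\Big(\frac12|\nabla z|^2+U(z)\Big)\dd x,\qquad U(y)=\frac{m^2}2y^2+\lambda\cos\beta y-u_0,
\]
and $u_0$ is chosen so that $\min U=0$. We put $S=\infty$ outside $H^1_{\mathrm{loc}}$. If $\lambda\beta^2\le m^2$, then $u_0=\lambda$, the only zero of $U$ is $a=0$, and we put $S^\pm=S$. This is the rate function of \cite{Bar}. If $\lambda\beta^2>m^2$, then $U$ has two nondegenerate zeros $\pm a$ with $a>0$. In that case we put $S^\pm(z)=S(z)$ if $z\mp a\in H^1(\R^2)$, and $S^\pm(z)=\infty$ otherwise.

\begin{theorem}\label{thm:LD}
For every $\lambda\in\R$, the measures $\nu_\hbar^\pm$ satisfy a large deviation principle on $\cX$ as $\hbar\to0$, with speed $\hbar^{-1}$ and good rate function $S^\pm$. If $\lambda\beta^2>m^2$ and $\hbar$ is small, then $\nu_\hbar^+\ne\nu_\hbar^-$, and $\nu_\hbar^{\rho,0}$ does not converge to a pure state as $\rho\to1$.
\end{theorem}

By the last statement and Theorem~\ref{thm:pure}, formula \eqref{eq:main} with $\nu=\lim_{\rho\to1}\nu^{\rho,0}$ cannot hold for all parameters. So the choice of a phase in Theorem~\ref{thm:main} is necessary.

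Let us also say what is not proved. The paper \cite{Bar} uses a heat kernel for $J_t$. The measures do not depend on this choice, but our argument does. In \cite{Bar} the infimum may be restricted to a ball of $\HH_\gamma$, which reflects exponential decay of correlations. We claim neither property, and neither is expected at a critical point. We do not treat $\beta^2\ge4\pi$, where $\bar F^f$ needs further renormalization \cite{GM}.

\medskip
\noindent\textbf{Structure of the article.} Section~\ref{sec:prelim} derives the local form of the cost and states the finite volume facts we need. Theorem~\ref{thm:coupling} is proved in Section~\ref{sec:coupling}, Theorems~\ref{thm:main} and~\ref{thm:pure} in Section~\ref{sec:char}, and Theorem~\ref{thm:LD} in Section~\ref{sec:LD}. The appendices contain the estimates on the cosine and the finite volume control theory.

\section{Preliminaries}\label{sec:prelim}

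Constants may depend on $m,\beta,\lambda,\gamma$. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$ and $\|\cdot\|_2$ for that of $L^2(\PP)$.

\subsection{Resolvent decomposition and the local form of the cost}

The kernel of $J_t$ is the positive function $(2\pi)^{-1}K_0(\br t^{1/2}|x|)$. With $\delta=\frac12-\kappa$, scaling gives
\begin{equation}\label{eq:J}
\|J_t\|_{L^p\to L^p}\le\br t^{-1},\qquad\int e^{\gamma|x|}J_t(x)\dd x\le C\br t^{-1},\qquad\|J_t\|_{L^\infty\to C^{1,\delta}}\le C\br t^{-(1-\delta)/2}.
\end{equation}
For a random variable $\zeta$ and a random function $\psi$ define
\[
[\zeta]^2=\int_0^\infty\|\zeta-\E_t\zeta\|_2^2\dd t,\qquad\|\zeta\|_\cD^2=m^2\|\zeta\|_2^2+[\zeta]^2,\qquad\|\psi\|_\cH^2=\int\big(\|\nabla\psi(x)\|_2^2+\|\psi(x)\|_\cD^2\big)\dd x .
\]
Let $\cD$ be the space where $\|\cdot\|_\cD$ is finite. Since $\|\zeta-\E_t\zeta\|_2$ is nonincreasing in $t$,
\begin{equation}\label{eq:tail}
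\|\zeta-\E_t\zeta\|_2\le\br t^{-1/2}\|\zeta\|_\cD .
\end{equation}

\begin{definition}\label{def:regular}
A random function $\psi$ is \emph{$N$-regular} if $\|\psi\|_{C^{1,\delta}(\R^2)}\le N$ and $|\psi(x)-\E_t\psi(x)|\le N\br t^{\kappa-1}$ a.s., for all $x$ and $t$. It is \emph{regular} if this holds for some $N$.
\end{definition}

An $N$-regular $\psi$ has $\|\psi(x)\|_\cD\le CN$. By \eqref{eq:J}, if $u$ is adapted and $\|u_t\|_\infty\le N\br t^{\kappa-1}$, then $I(u)$ is $CN$-regular.

\begin{lemma}\label{lem:local}
Let $u,p$ be adapted processes with paths in $L^2_{\mathrm{loc}}(\R_+;L^2)$, related by
\[
p_t=u_t+I_t(u),\qquad\text{or equivalently}\qquad u_t=p_t-J_t\int_0^tp_s\dd s .
\]
If $u\in\HH_a$, then $\psi=I(u)$ belongs to $\cH$ and
\begin{equation}\label{eq:local}
\E\int_0^\infty\|u_t\|^2\dd t=\|\psi\|_\cH^2+\E\int_0^\infty\|\E_t\psi-p_t\|^2\dd t .
\end{equation}
Conversely, if the right side is finite for some $\psi\in\cH$, then $u\in\HH_a$ and $I(u)=\psi$.
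\end{lemma}

\begin{proof}
The two relations are equivalent because $\frac{\mathrm d}{\mathrm dt}(L+t)I_t(u)=u_t+I_t(u)$. For any $\psi\in H^1$ put $z_t=\psi-I_t(u)$. Then
\[
\frac{\mathrm d}{\mathrm dt}\br{z_t,(L+t)z_t}=\|z_t\|^2-2\br{z_t,u_t}=\|\psi-p_t\|^2-\|u_t\|^2,
\]
and therefore
\begin{equation}\label{eq:pathwise}
\int_0^T\|u_t\|^2\dd t+\br{z_T,(L+T)z_T}=\br{\psi,L\psi}+\int_0^T\|\psi-p_t\|^2\dd t .
\end{equation}
As $T\to\infty$, the expectation of the right side increases to the right side of \eqref{eq:local}, by orthogonality of $\E_t$.

Let $u\in\HH_a$ and $\psi=I(u)$. The Cauchy--Schwarz inequality in Fourier variables and $\int_T^\infty J_t^2\dd t=J_T$ give $\br{z_T,(L+T)z_T}\le\int_T^\infty\|u_t\|^2\dd t$ for all $T\ge0$. Hence $\psi\in L^2(\PP;H^1)$ and \eqref{eq:local} follows. For the converse, \eqref{eq:pathwise} shows that $u\in\HH_a$ and that $\E\|z_T\|^2\le C/T$.
\end{proof}

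Let $\mathsf R\psi$ be the control $u$ that corresponds to $p_t=\E_t\psi$. Then $\mathsf R:\cH\to\HH_a$ is a linear isometry, and $\mathsf R\psi$ is the cheapest control with $I(u)=\psi$. The same formula defines $\mathsf R\psi$ for bounded $\psi$.

\begin{lemma}\label{lem:weights}
If $v\in\HH_\gamma$, then $\int\|I(v)(x)\|_\cD\dd x<\infty$. If $\eta\in\cH_c$, then $\mathsf R\eta\in\HH_\gamma$.
\end{lemma}

\begin{proof}
Let $b_s^2=\E\|e^{\gamma|x|}v_s\|^2$. By \eqref{eq:J},
\[
\E\|e^{\gamma|x|}(I(v)-I_t(v))\|^2\le C\Big(\int_t^\infty b_s\br s^{-1}\dd s\Big)^2 .
\]
Since $I_t(v)$ is $\cF_t$-measurable, Hardy's inequality gives $\int e^{2\gamma|x|}\|I(v)(x)\|_\cD^2\dd x\le C\int b_s^2\dd s$. This implies the first claim. For the second, we know that $\mathsf R\eta\in\HH_a$. At distance $d\ge1$ from the support of $\eta$, the kernel of $J_t$ gives $\|(\mathsf R\eta)_t(x)\|_2\le C_\eta\,t\exp(-\br t^{1/2}d)$, which suffices because $\gamma<m$.
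\end{proof}

\subsection{Wick ordered cosine}

The field $W_t$ is continuous, with covariance $J_0-J_t$ and variance $(4\pi)^{-1}\log(\br t/m^2)$. Hence
\[
M_t=\alpha_te^{i\beta W_t},\qquad\alpha_t=(\br t/m^2)^\kappa,
\]
is a martingale. Its limit in $L^2(\PP;H^{-1}_{\mathrm{loc}})$ is the imaginary chaos $M=\wick{e^{i\beta W}}$. This is also the limit of the Wick ordered exponentials of mollifications of $W$ \cite{JSW}. We have $V^\rho(W)=\lambda\operatorname{Re}M(\rho)$.

The next lemma holds for any filtration in which $B$ is a Brownian motion. It is proved in Appendix~\ref{app:cos}.

\begin{lemma}\label{lem:cos}
For real $\zeta\in\cD$ the limit $P_x(\zeta)=\lim_{T\to\infty}\E[\alpha_T\cos\beta(W_T(x)+\zeta)]$ exists.
\begin{enumerate}
\item For all $T\ge0$, with $C$ depending only on $m$ and on an upper bound $\kappa_0<1/2$ for $\kappa$,
\[
\big|P_x(\zeta)-\E[\alpha_T\cos\beta(W_T(x)+\zeta)]\big|\le C\kappa^{1/2}\br T^{\kappa-1/2}(1+\beta[\zeta]).
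\]
\item Let $\zeta=\psi(x)$ with $\psi$ $N$-regular, let $\xi\in\cD$ be real, and let $s\in[0,1]$. Then
\begin{gather}
|P_x(\zeta+\xi)-P_x(\zeta)|\le C_N\|\xi\|_\cD,\label{eq:first}\\
|P_x(\zeta+s\xi)+P_x(\zeta+(1-s)\xi)-P_x(\zeta+\xi)-P_x(\zeta)|\le C_N\,s(1-s)\|\xi\|_2\|\xi\|_\cD.\label{eq:second}
\end{gather}
\item For $g\in C_c^\infty$ let $\Gamma_g(\varphi)=\lambda\int(\wick{\cos\beta(\varphi+g)}-\wick{\cos\beta\varphi})\dd x$, defined by mollifying $\varphi$. For $\varphi=W+\psi$ the mollified expressions converge in probability and the limit has Gaussian tails. Both statements are uniform over $N$-regular $\psi$.
\end{enumerate}
\end{lemma}

In \eqref{eq:density} and in $\bar F^f$, the expression $\E\wick{\cos\beta(W+\psi)}$ at the point $x$ means $P_x(\psi(x))$. For $\psi\in\cH_{\mathrm{loc}}$ its integral against $\rho$ is $\E\operatorname{Re}M(\rho e^{i\beta\psi})$, because $M_T\to M$. So this agrees with the usual definition. The energy density of an $N$-regular function is bounded by $C_N$.

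\begin{lemma}\label{lem:limit}
Let $\psi_k$ be $N$-regular and converge pointwise a.s.\ to $\psi$. Then $\psi$ is $N$-regular and $\cA_{\psi_k}(\eta)\to\cA_\psi(\eta)$. The convergence is uniform for $\eta$ bounded in $\cH$ and supported in a fixed disc.
\end{lemma}

\begin{proof}
The bounds pass to the limit, and $\psi_k\to\psi$ in $C^1_{\mathrm{loc}}$ a.s. By dominated convergence $\psi_k\to\psi$ in $\cH_{\mathrm{loc}}$, which handles the quadratic terms. For the cosine, Lemma~\ref{lem:cos} gives
\[
|P_x(\zeta)-P_x(\zeta')|\le\beta\alpha_T\|\zeta-\zeta'\|_2+C\br T^{\kappa-1/2}(1+[\zeta]+[\zeta']).
\]
Integrate over the disc, and let $k\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Stochastic control}

Let $\Cyl$ be the class of functions $f(\varphi)=F(\varphi(g_1),\dots,\varphi(g_n))$, where $g_i\in C_c^\infty$ and $F$ is smooth with bounded derivatives of every positive order. Let $\Cyl_b$ be the subclass of bounded functions, and put $|f|_{1,\infty}=\sup_z\|\nabla f(z)\|_\infty$. The finite volume energy is
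\[
\cE(\psi)=\cE^{\rho,h}(\psi)=\frac12\|\psi\|_\cH^2+\lambda\int\rho(x)P_x(\psi(x))\dd x-\E\br{h,\psi},\qquad\psi\in\cH .
\]
If $\rho=1$ and $h=0$ on the support of $\eta$, then $\cE(\psi+\eta)-\cE(\psi)=\cA_\psi(\eta)$.

\begin{proposition}\label{prop:fv}
Let $C_0=\exp\big(|\lambda|\beta^2m^{-2}(1-2\kappa)^{-1}\big)$ and $K=2C_0|\lambda|\beta/m^2$.
\begin{enumerate}
\item $\cE$ has a unique minimizer $\bar\psi=\psi^{\rho,h}$. It satisfies $\cE(\bar\psi)=-\log Z^{\rho,h}$ and $\|\bar\psi-L^{-1}h\|_\infty\le K$.
\item The process $X_t=W_t+I_t(\mathsf R\bar\psi)$ generates $(\cF_t)$. Its law is that of $(W_t)$ under $(Z^{\rho,h})^{-1}e^{-V^\rho(W)+W(h)}\PP$. In particular $\bar\varphi=W+\bar\psi$ has law $\nu^{\rho,h}$.
\item For $\tau\ge0$ let
\[
\cE_\tau(\psi)=\cE(\psi)+\frac12\int_0^\tau\E\|\E_t(\psi-\bar\psi)\|^2\dd t .
\]
For $f\in\Cyl$ the functional $\cE_\tau(\psi)+\E f(W+\psi)$ has a unique minimizer $\psi^f$, and its minimum is
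\[
\cE(\bar\psi)-\E\log\E_\tau e^{-f(\bar\varphi)} .
\]
The law of $W+\psi^f$ is that of $\bar\varphi$ under the weight $e^{-f(\bar\varphi)}/\E_\tau e^{-f(\bar\varphi)}$.
\item $\psi^f=I(u)$ for an adapted $u$ with $\|u_t\|_\infty\le C_0(|\lambda|\beta+\|h\|_\infty+|f|_{1,\infty})\,\alpha_t\br t^{-1}$. For $f=0$ we have $\psi^f=\bar\psi$ and $u=\mathsf R\bar\psi$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:control}. By Lemma~\ref{lem:local}, $\cE_\tau$ is the cost of the control problem in which the control must equal $\mathsf R\bar\psi$ up to time $\tau$. Taking $\tau=0$ in part 3 we get
\begin{equation}\label{eq:lower}
-\log\nu^{\rho,h}(e^{-f})\le\E f(\bar\varphi+\eta)+\cE(\bar\psi+\eta)-\cE(\bar\psi),\qquad f\in\Cyl,\ \eta\in\cH .
\end{equation}

\section{Proof of Theorem \ref{thm:coupling}}\label{sec:coupling}

\begin{lemma}\label{lem:sub}
For $\psi,\psi'\in\cH_{\mathrm{loc}}$ we have $e(\psi\vee\psi')+e(\psi\wedge\psi')\le e(\psi)+e(\psi')$ almost everywhere. The same inequality holds for $\cE_\tau$ on $\cH$.
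\end{lemma}

\begin{proof}
Consider a term that is the expectation of a function of $(x,\omega,\psi(x),\nabla\psi(x))$, or a limit of such expectations. It contributes equally to both sides. Only the terms $-\|\E_t\psi(x)\|_2^2$ inside $[\psi(x)]^2$ are not of this form. With $d=\psi-\psi'$ we have
\[
(\E_t(\psi\vee\psi'))^2+(\E_t(\psi\wedge\psi'))^2-(\E_t\psi)^2-(\E_t\psi')^2=2\,\E_t[d_+]\,\E_t[d_-]\ge0,
\]
which proves the claim for $e$. In $\cE_\tau$ the integrand for $t\le\tau$ is $\E\|\psi-\E_t\bar\psi\|^2$, and this is of the first form.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Suppose that $\rho=1$ and $h\ge0$ on a disc $D$. If $\psi$ is a local minimizer in $D$ and $\psi\le\psi^{\rho,h}$ on an annulus in $D$ adjacent to $\partial D$, then $\psi\le\psi^{\rho,h}$ in $D$.
\end{lemma}

\begin{proof}
The function $d=\mathbf 1_D(\psi-\bar\psi)_+$ belongs to $\cH_c$ and has support in $D$. By Lemma~\ref{lem:sub}, $\cA_{\bar\psi}(d)\le-\cA_\psi(-d)\le0$. Hence $\cE(\bar\psi+d)-\cE(\bar\psi)=\cA_{\bar\psi}(d)-\E\br{h,d}\le0$. Uniqueness of the minimizer gives $d=0$.
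\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
\textbf{Proof of 1.} Let $H\ge(2K+1)/\int_{D_1}J_0(x)\dd x$. Choose radial $\rho^n,h^n$ such that $\rho^n=1$ on $D_{n+5}$, $0\le h^n\le H$, $h^n=0$ on $D_n$, and $h^n=H$ on $D_{n+4}\setminus D_{n+1}$. This sequence is admissible. By Proposition~\ref{prop:fv}, $\psi^n=\psi^{\rho^n,h^n}$ is at least $K+1$ on $D_{n+3}\setminus D_{n+2}$.

Let $(\rho_k,h_k)$ be any admissible sequence and put $\psi_k=\psi^{\rho_k,h_k}$. Then $L^{-1}h_k\to0$ locally uniformly. So for fixed $n$ and large $k$, the function $\psi_k$ is a local minimizer in $D_{n+3}$ and is at most $K+1$ there. Lemma~\ref{lem:comp} gives $\psi_k\le\psi^n$ on $D_{n+3}$. Therefore
\[
\limsup_k\psi_k\le\liminf_n\psi^n .
\]
Taking $\psi_k=\psi^k$ shows that $\psi^n$ converges pointwise a.s. Call the limit $\psi^+$. The same inequality shows that $\psi^+$ does not depend on $H$.

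The $\psi^n$ are uniformly regular, so $\psi^+$ is a regular local minimizer by Lemma~\ref{lem:limit}. If $\psi$ is any bounded local minimizer, Lemma~\ref{lem:comp} with $H$ large gives $\psi\le\psi^+$. Put $\bar u^+=\mathsf R\psi^+$. Bounded convergence gives $(\mathsf R\psi^n)_t(x)\to\bar u^+_t(x)$ in $L^2(\PP)$. Part 4 of Proposition~\ref{prop:fv} then gives the bound on $\bar u^+$, and $I(\bar u^+)=\psi^+$ by dominated convergence. The energy is invariant under $(B,h,\psi)\mapsto(-B,-h,-\psi)$, so $\psi^-(B)=-\psi^+(-B)$ has the corresponding properties.

\textbf{Proof of 2.} A Euclidean motion acts on $B$ and preserves its law and filtration. Acting jointly on $B$ and $x$, it permutes the bounded local minimizers and preserves their order. So it fixes the largest and the smallest, which gives Euclidean invariance.

Let $\theta$ be the reflection in a line through the origin. The density of $\nu^{\rho^n,h^n}$ with respect to $\mu$ has the form $G\cdot\theta G$, with $G$ measurable with respect to the field in a half plane. Thus $\nu^{\rho^n,h^n}$ inherits reflection positivity from $\mu$; see also \cite[Section 6.1]{Bar}. This property passes to the weak limit $\nu^+$.

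\textbf{Proof of 3.} Here and below $\chi_R:\R^2\to[0,1]$ is smooth, equals $1$ on $D_R$, has support in $D_{R+1}$, and has derivatives bounded uniformly in $R$. For regular $\psi'$, testing local minimality with $\chi_R(\psi'-\psi^\pm)$ gives
\begin{equation}\label{eq:surface}
\int_{D_R}e(\psi^\pm)\dd x\le\int_{D_R}e(\psi')\dd x+CR .
\end{equation}

First let $|\lambda|\le1$, so that $\psi^\pm$ are regular uniformly in $\lambda$. Put $\psi'=\frac12(\psi^++\psi^-)$ and $\xi=\psi^+(0)-\psi^-(0)$. By translation invariance the three energy densities are constant, so \eqref{eq:surface} gives $e(\psi^\pm)\le e(\psi')$. By \eqref{eq:second} with $s=\frac12$,
\[
0\ge e(\psi^+)+e(\psi^-)-2e(\psi')\ge\big(\tfrac14-C|\lambda|\big)\|\xi\|_\cD^2 .
\]
Hence $\psi^+=\psi^-$ if $|\lambda|$ is small.

Now let $\lambda\le0$. We use the Gaussian domination argument of \cite{FP}. Expand $\E\exp(|\lambda|\alpha_T\int\rho\cos\beta(W_T+b))$ in powers of $|\lambda|$. The terms are integrals of positive Gaussian characteristic functions times phases $\exp(i\beta\sum_j\pm b(x_j))$, so the expression is largest at $b=0$. The Cameron--Martin formula and the limit $T\to\infty$ give
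\[
\log(Z^{\rho,h}/Z^{\rho,0})\le\tfrac12\br{h,L^{-1}h}.
\]
Take $\rho=\chi_R$ and $h=s\chi_R$ with $0<s\le1$. Then
\begin{align*}
-\log Z^{\rho,h}&\le\cE^{\rho,h}(\chi_R\psi^+)\le\int_{D_R}e(\psi^+)\dd x-s|D_R|\,\E\psi^+(0)+CR,\\
-\log Z^{\rho,0}&\ge\int_{D_R}e(\psi^{\rho,0})\dd x-CR\ge\int_{D_R}e(\psi^+)\dd x-CR,
\end{align*}
where the last step is \eqref{eq:surface}. Letting $R\to\infty$ gives $\E\psi^+(0)\le s/2m^2$, and $s$ is arbitrary. Since $\psi^+\ge\psi^-$ and $\E\psi^-=-\E\psi^+$, we conclude that $\psi^+=\psi^-$.
\end{proof}

\section{Variational characterization}\label{sec:char}

\subsection{Localization of the optimal control}

The following estimate is the core of the argument. It holds for every $\lambda$ and is uniform in the volume. We use the notation of Proposition~\ref{prop:fv}.

\begin{proposition}\label{prop:loc}
Let $f\in\Cyl_b$ and $H<\infty$. There are $C$ and $R_0$ with the following property. For all $\rho$, all $h$ with $\|h\|_\infty\le H$, all $\tau>0$ and all integers $R\ge R_0$, there is a $C$-regular $\eta$ supported in $D_R$ such that
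\[
\E f(\bar\varphi+\eta)+\cE(\bar\psi+\eta)-\cE(\bar\psi)\le-\E\log\E_\tau e^{-f(\bar\varphi)}+\frac C{\sqrt{\tau\log R}} .
\]
\end{proposition}

\begin{proof}
Let $\xi=\psi^f-\bar\psi$. Both $\bar\psi$ and $\xi$ are $C$-regular, uniformly in $\rho,h,\tau$.

\textbf{Step 1. Comparison with linear sources.} Choose $q\in C_c^\infty$ with $|\nabla f(z)|\le q$ pointwise for all $z$. Let $\psi^\uparrow$ and $\psi^\downarrow$ be the minimizers from part 3 of Proposition~\ref{prop:fv} for the functions $-\varphi(q)$ and $\varphi(q)$ respectively. Put $d=(\psi^f-\psi^\uparrow)_+$. By Lemma~\ref{lem:sub} and the choice of $q$,
\begin{align*}
\cE_\tau(\psi^f-d)+\cE_\tau(\psi^\uparrow+d)&\le\cE_\tau(\psi^f)+\cE_\tau(\psi^\uparrow),\\
f(W+\psi^f-d)-\br{q,\psi^\uparrow+d}&\le f(W+\psi^f)-\br{q,\psi^\uparrow}.
\end{align*}
Adding the first line to the expectation of the second shows that $\psi^f-d$ and $\psi^\uparrow+d$ are again minimizers of their respective problems. So $d=0$. In the same way $\psi^\downarrow\le\psi^f$. The argument also applies with $0$ in place of $f$, and gives $\psi^\downarrow\le\bar\psi\le\psi^\uparrow$. Hence
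\[
\E|\xi(x)|\le r(x):=\E[\psi^\uparrow(x)-\psi^\downarrow(x)].
\]

\textbf{Step 2. The bound $\|r\|\le C\tau^{-1/2}$.} The Gaussian field $(L+\tau)W_\tau$ has covariance $\tau+\tau^2J_0$, and its covariance with $W$ is $\tau J_0$. So $(L+\tau)W_\tau-\tau W$ is a white noise of variance $\tau$ that is independent of $W$. Its law is therefore unchanged by a weight that depends only on $W$. By part 2 of Proposition~\ref{prop:fv}, for $g\in C_c^\infty$ the $\cF_\tau$-measurable variable $Y=\tau^{-1}\br{X_\tau,(L+\tau)g}$ satisfies
\begin{equation}\label{eq:mmse}
\|\bar\varphi(g)-Y\|_2=\tau^{-1/2}\|g\| .
\end{equation}
Let $\Theta_\pm=e^{\pm\bar\varphi(q)}/\E_\tau e^{\pm\bar\varphi(q)}$. Since $\bar\psi$ is bounded and $W-W_\tau$ is independent of $\cF_\tau$, we have $\Theta_\pm\le Ce^{\pm(W-W_\tau)(q)}$. Thus $\|\Theta_\pm\|_2\le C$. Also $\E_\tau\Theta_\pm=1$, so part 3 of Proposition~\ref{prop:fv} gives
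\[
\br{r,g}=\E[(\Theta_+-\Theta_-)\bar\varphi(g)]=\E[(\Theta_+-\Theta_-)(\bar\varphi(g)-Y)]\le C\tau^{-1/2}\|g\| .
\]

\textbf{Step 3. Choice of an annulus.} Fix an integer $j_0\ge1$ such that $f$ depends only on the field in $D_{j_0}$, and let $A_j=D_{j+1}\setminus D_j$. By the Cauchy--Schwarz inequality,
\[
\sum_{j=j_0}^{R-1}\frac1j\int_{A_j}r\dd x\le\|r\|\Big(\sum_{j=j_0}^{R-1}\frac{|A_j|}{j^2}\Big)^{1/2}\le C\tau^{-1/2}(\log R)^{1/2}.
\]
For large $R$ the weights $1/j$ sum to at least $\frac12\log R$. So there is $j\in[j_0,R-1]$ with $\int_{A_j}r\dd x\le C(\tau\log R)^{-1/2}$.

\textbf{Step 4. Cutting.} Let $\chi=\chi_j$ and write $\cE'(\eta)=\cE(\bar\psi+\eta)-\cE(\bar\psi)$, which is nonnegative for all $\eta\in\cH$. In the combination
\[
\cE'(\chi\xi)+\cE'((1-\chi)\xi)-\cE'(\xi)
\]
the linear terms cancel and the quadratic terms sum to $-\br{\chi\xi,(1-\chi)\xi}_\cH$. The cosine terms are bounded by \eqref{eq:second} with $s=\chi(x)$. Dropping the term $-\chi(1-\chi)|\nabla\xi|^2$, we see that the combination is at most
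\[
\int_{A_j}\chi(1-\chi)\big(C\|\xi(x)\|_2\|\xi(x)\|_\cD-\|\xi(x)\|_\cD^2\big)\dd x+C\int_{A_j}\E\big[|\xi||\nabla\xi|+\xi^2\big]\dd x .
\]
By Young's inequality the first integrand is at most $C\,\E\xi(x)^2$. Since $\xi$ and $\nabla\xi$ are bounded, the whole expression is at most $C\int_{A_j}\E|\xi|\dd x$. Now use $\cE'((1-\chi)\xi)\ge0$ together with Steps 1 and 3. This gives
\[
\cE'(\chi\xi)\le\cE'(\xi)+C(\tau\log R)^{-1/2}.
\]
Finally $f(\bar\varphi+\chi\xi)=f(W+\psi^f)$ and $\cE(\psi^f)\le\cE_\tau(\psi^f)$. By part 3 of Proposition~\ref{prop:fv}, $\eta=\chi\xi$ has the required properties.
\end{proof}

\subsection{The extremal phases}

\begin{lemma}\label{lem:meas}
Let $\psi$ be regular, let $\varphi=W+\psi$ have law $\nu$, and suppose that \eqref{eq:main} holds for all $f\in\Cyl_b$. Then it holds for all bounded measurable $f$. For such $f$, the map $\eta\mapsto\E f(\varphi+\eta)$ is continuous in $\cH$ on functions supported in a fixed disc.
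\end{lemma}

\begin{proof}
Given any finite measure on $\cX$, a bounded measurable $f$ is the a.e.\ limit of uniformly bounded $f_n\in\Cyl_b$. Applying this to $\nu+\mathrm{Law}(\varphi+\eta)$ extends the inequality ``$\le$'' in \eqref{eq:main} to all bounded measurable functions.

Now let $f_n\in\Cyl_b$ be uniformly bounded with $f_n\to f$ $\nu$-a.s. The inequality just proved, applied to $-s|f-f_n|$ with $s>0$, reads
\[
\E|f-f_n|(\varphi+\eta)\le s^{-1}\big(\cA_\psi(\eta)+\log\nu(e^{s|f-f_n|})\big).
\]
Let $n\to\infty$ and then $s\to\infty$. We find that $\E f_n(\varphi+\eta)\to\E f(\varphi+\eta)$ uniformly on sets where $\cA_\psi$ is bounded. Near minimizers for the $f_n$ lie in such a set, which gives ``$\ge$''. By \eqref{eq:first}, $\cA_\psi$ is bounded on bounded subsets of $\cH$ with support in a fixed disc. This gives the continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
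Let $\psi_k\to\psi$ a.s.\ along an admissible sequence, and put $\varphi_k=W+\psi_k$ and $\varphi=W+\psi$. Let $f\in\Cyl_b$. The inequality ``$\le$'' in \eqref{eq:main} follows from \eqref{eq:lower} and Lemma~\ref{lem:limit}.

For the converse fix $\tau$ and $R$, and let $\eta_k$ be given by Proposition~\ref{prop:loc}. The $\eta_k$ are bounded in $\cH$ and supported in $D_R$. So $\cA_\psi(\eta_k)-\cA_{\psi_k}(\eta_k)\to0$ by Lemma~\ref{lem:limit}. Also $\E|f(\varphi+\eta_k)-f(\varphi_k+\eta_k)|\to0$. It follows that
\begin{equation}\label{eq:upper}
\inf_{\eta\in\cH_c}\big\{\E f(\varphi+\eta)+\cA_\psi(\eta)\big\}\le-\E\log\E_\tau e^{-f(\varphi)}+\frac C{\sqrt{\tau\log R}} .
\end{equation}
Let $R\to\infty$ and then $\tau\to0$. By backward martingale convergence and Blumenthal's zero-one law, $\E_\tau e^{-f(\varphi)}\to\nu(e^{-f})$. With Lemma~\ref{lem:meas} this proves \eqref{eq:main}.

To prove \eqref{eq:control}, let $v\in\HH_\gamma$, $\eta=I(v)$ and $\bar u^k=\mathsf R\psi_k$. By Lemma~\ref{lem:local},
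\[
\tfrac12\|\psi_k+\eta\|_\cH^2-\tfrac12\|\psi_k\|_\cH^2\le\E\int_0^\infty\Big(\br{\bar u_t^k,v_t}+\tfrac12\|v_t\|^2\Big)\dd t,
\]
with equality if $v=\mathsf R\eta$. Insert this in \eqref{eq:lower} and let $k\to\infty$. The resulting right side converges to $\bar F^f(v)$ by dominated convergence. Here we use Lemma~\ref{lem:weights}, the bound \eqref{eq:first}, and the fact that $\bar u^k\to\bar u$ with $\|\bar u_t^k\|_\infty\le C\br t^{\kappa-1}$.

Hence $-\log\nu(e^{-f})\le\bar F^f(v)$ for $f\in\Cyl_b$. This extends to bounded measurable $f$ as in Lemma~\ref{lem:meas}. For $\eta\in\cH_c$ we have $\mathsf R\eta\in\HH_\gamma$, and the case of equality gives $\bar F^f(\mathsf R\eta)=\E f(\varphi+\eta)+\cA_\psi(\eta)$. So \eqref{eq:control} follows from \eqref{eq:main}.
\end{proof}

\subsection{General infinite volume states}

Call $\eta$ \emph{simple} if it takes finitely many values, all in $C_c^\infty$, and is $\cF_T$-measurable for some $T<\infty$. Every $\eta\in\cH_c$ is a limit in $\cH$ of simple functions supported in a common disc. Indeed $\E_T\eta\to\eta$ in $\cH$, and on $\cF_T$-measurable functions the norm of $\cH$ is equivalent to that of $L^2(\PP;H^1)$.

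\begin{proof}[Proof of Theorem \ref{thm:pure}]
\textbf{2 implies 1.} Let $G$ be as in the definition of purity, and let $\varphi=W+\psi$. For simple $\eta$ we have $G(\varphi+\eta)=G(\varphi)$ a.s. By the continuity in Lemma~\ref{lem:meas}, $\E G(\varphi+\eta)=\nu(G)$ for all $\eta\in\cH_c$. Taking $f=0$ in \eqref{eq:main} gives $\inf\cA_\psi=0$. Taking $f=G$ then gives $-\log\nu(e^{-G})=\nu(G)$. By the equality case of Jensen's inequality, $G$ is a.s.\ constant.

\textbf{1 implies 2. Step 1. The limit space.} Let $\nu^{\rho_k,h_k}\to\nu$, and put $\psi_k=\psi^{\rho_k,h_k}$ and $\varphi_k=W+\psi_k$. The $\psi_k$ need not converge on Wiener space, so we pass to its ultrapower along a free ultrafilter $\mathfrak U$ on $\mathbb N$.

We use the following standard properties of the ultrapower \cite{Loeb,HK}. It is a filtered probability space $(\Omega^*,(\cF_t^*),\PP^*)$. Every uniformly integrable sequence $(\zeta_k)$ on Wiener space defines a random variable $(\zeta_k)^*$ on $\Omega^*$. This map commutes with continuous functions of finitely many variables, as long as the sequences remain uniformly integrable. Moreover
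\[
\E(\zeta_k)^*=\lim_{\mathfrak U}\E\zeta_k,\qquad\E[(\zeta_k)^*\,|\,\cF_t^*]=(\E_t\zeta_k)^* .
\]
Every bounded random variable on $\Omega^*$ comes from a uniformly bounded sequence. Constant sequences give a copy of $B$, which is an $(\cF_t^*)$-Brownian motion.

Let $\xi_k$ be $N$-regular random functions. By the uniform $C^{1,\delta}$ bound, $\xi(x)=(\xi_k(x))^*$ has an $N$-regular version, with $\nabla\xi(x)=(\nabla\xi_k(x))^*$ and $\br{\xi,g}=(\br{\xi_k,g})^*$ for $g\in C_c^\infty$. We claim that
\begin{equation}\label{eq:ultra}
\int_{D_R}e(\xi)\dd x=\lim_{\mathfrak U}\int_{D_R}e(\xi_k)\dd x .
\end{equation}
Truncate the time integral in $e$ at $T$, and replace $P_x$ by its approximation at time $T$. By Definition~\ref{def:regular} and Lemma~\ref{lem:cos}, the error is small uniformly in $k$. The remaining integrands are uniformly bounded, equicontinuous in $x$ and monotone in $t$. So the integrals are approximated by Riemann sums uniformly in $k$, and \eqref{eq:ultra} follows.

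Put $\psi=(\psi_k)^*$. Then $\varphi=W+\psi$ has law $\nu$. Let $f\in\Cyl_b$. A simple $\eta$ on $\Omega^*$ comes from a uniformly regular sequence with common compact support. So \eqref{eq:lower} and \eqref{eq:ultra} give ``$\le$'' in \eqref{eq:main}, first for simple $\eta$ and then for all $\eta\in\cH_c$ by density and \eqref{eq:first}. Applying \eqref{eq:ultra} to $\psi_k$ and to $\psi_k+\eta_k$, with $\eta_k$ from Proposition~\ref{prop:loc}, gives \eqref{eq:upper} on $\Omega^*$. By backward martingale convergence and Lemma~\ref{lem:meas}, it remains to show that $\varphi$ is independent of $\cF_{0+}^*=\bigcap_{\tau>0}\cF_\tau^*$.

\textbf{Step 2. Use of purity.} Let $g\in C_c^\infty$ and $G\in\Cyl_b$. Let $X^k$ be the process from part 2 of Proposition~\ref{prop:fv} for $(\rho_k,h_k)$. That statement and the Cameron--Martin formula for the covariance $J_\tau$ give, for large $k$,
\[
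\E_\tau G(\varphi_k-g)=\E_\tau\Big[G(\varphi_k)\exp\Big(-\br{\varphi_k-X^k_\tau,(L+\tau)g}-\tfrac12\br{g,(L+\tau)g}-\Gamma_g(\varphi_k)\Big)\Big].
\]
By part 3 of Lemma~\ref{lem:cos}, the exponential is bounded in $L^2(\PP)$ uniformly in $k$ and $\tau\le1$, and $(\Gamma_g(\varphi_k))^*=\Gamma_g(\varphi)$. Also $\|X^k_\tau-W_\tau\|_\infty\le C\tau$. Pass to $\Omega^*$, integrate over a set $A\in\cF^*_{0+}$, and let $\tau\to0$. Writing $\pi_A(\varphi)=\PP^*(A\,|\,\varphi)$, we obtain
\[
\nu\big(\pi_A\,G(\cdot-g)\big)=\nu(\pi_A\,G\,\Xi_g),\qquad\Xi_g(\varphi)=\exp\big(-\varphi(Lg)-\tfrac12\br{g,Lg}-\Gamma_g(\varphi)\big).
\]
This extends to bounded measurable $G$. Use it once more with $\Omega^*$ in place of $A$ and $\pi_AG$ in place of $G$. The right side is unchanged, and the left side becomes $\nu(\pi_A(\cdot-g)G(\cdot-g))$. Hence $\pi_A(\cdot-g)=\pi_A$ $\nu$-a.s. By purity $\pi_A$ is constant, so $A$ is independent of $\varphi$.
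\end{proof}

\section{Large deviations}\label{sec:LD}

In this section all fields are multiplied by $\hbar^{1/2}$, so the free field is $\hbar^{1/2}W$. The product $\lambda\beta^2$ is not changed by the scaling, and $\kappa$ is replaced by $\hbar\kappa$. Consider the rescaled minimizers for a perturbation $f/\hbar$, with $h=0$ or with the sources of Section~\ref{sec:coupling} and $H$ minimal. By part 4 of Proposition~\ref{prop:fv} they are $N$-regular, where $N$ depends on $|f|_{1,\infty}$ but not on $\hbar$. The energy density becomes $\hbar^{-1}e_\hbar$. For $N$-regular $\psi$, part 1 of Lemma~\ref{lem:cos} with $T=0$ gives
\begin{equation}\label{eq:classical}
e_\hbar(\psi)=\E\big[\tfrac12|\nabla\psi|^2+U(\psi)\big]+\tfrac12[\psi]^2+u_0+O_N(\hbar^{1/2}).
\end{equation}
We write $S_\Lambda$ for the action $S$ restricted to a set $\Lambda$.

In the next two lemmas $\nu_\hbar$ is either $\nu^+_\hbar$ or, if it exists, the limit of $\nu_\hbar^{\rho,0}$ as $\rho\to1$. In the second case the limit is taken over all admissible sequences with $h_k=0$, so it is Euclidean invariant and reflection positive, like $\nu_\hbar^+$.

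\begin{lemma}\label{lem:chess}
Let $\Lambda$ be an open square with sides parallel to the axes. Let $F\in\Cyl_b$ have its test functions supported in $\Lambda$, and suppose that $F+S_\Lambda\ge0$ on $H^1(\Lambda)$. Let $F_j$, $j\in\mathbb Z^2$, be the images of $F$ under repeated reflection in the sides. Then, for every finite $\Sigma\subset\mathbb Z^2$,
\[
\log\nu_\hbar\Big(\exp\Big(-\hbar^{-1}\sum_{j\in\Sigma}F_j\Big)\Big)\le C\hbar^{-1/2}|\Sigma|,
\]
where $C$ depends on $F$ and $\Lambda$ but not on $\hbar$ or $\Sigma$.
\end{lemma}

\begin{proof}
First let $\Sigma$ be an $n\times n'$ rectangle. Let $D$ be the union of the corresponding squares and $f=\sum_{j\in\Sigma}F_j$. Then $|f|_{1,\infty}$ is bounded independently of $\Sigma$. Work in a finite volume with $\rho=1$ and $h=0$ within distance one of $D$, and let $\psi^f$ be the minimizer for $f/\hbar$ with $\tau=0$. Use a smooth cutoff to form a regular $\psi'$ that equals $a$ on $D$ and equals $\psi^f$ at distance at least one from $D$. Since $\cE(\bar\psi)\le\cE(\psi')$,
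\begin{align*}
-\hbar\log\nu_\hbar^{\rho,h}(e^{-f/\hbar})&\ge\E f(\hbar^{1/2}W+\psi^f)+\int_D\big(e_\hbar(\psi^f)-e_\hbar(a)\big)\dd x-C(n+n')\\
&\ge\E\big[f(\psi^f)+S_D(\psi^f)\big]-C\hbar^{1/2}nn'-C(n+n').
\end{align*}
The second line uses \eqref{eq:classical}. The last expectation is nonnegative by hypothesis. In the infinite volume limit this proves the claim for rectangles, with an extra term $C(n+n')/\hbar$.

The method of multiple reflections \cite[Section 10.5]{GJ} removes this term, as we now recall. Let $G\ge0$ be a bounded continuous cylinder function of the field in a column of squares. Let $G^{[n]}$ be the product of $2n$ successive mirror images of $G$, and let $\ell(G)=\limsup_n\nu_\hbar(G^{[n]})^{1/2n}$. For bounded continuous cylinder functions $A$ of the field to the right of the left edge of the column, put $T_GA=G\cdot(A\text{ shifted by one column})$.

In the Osterwalder--Schrader scalar product, the adjoint of $T_G$ is $T_{G'}$, where $G'$ is the mirror image of $G$ within its column. The iterated Schwarz inequality gives
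\[
(T_GA,T_GA)\le(A,A)\limsup_n\,(A,(T_{G'}T_G)^nA)^{1/n}\le(A,A)\,\ell(G)^2 .
\]
Hence $\nu_\hbar(\prod_iG_i)\le\prod_i\ell(G_i)$ for functions $G_i$ in distinct columns. The same holds for rows.

Let $\Sigma_i$ be the part of $\Sigma$ in column $i$, and let $G_i=\prod_{j\in\Sigma_i}e^{-F_j/\hbar}$. The function $G_i^{[n]}$ is a product over $|\Sigma_i|$ rows of length $2n$. The inequality for rows and the bound for rectangles give
\[
\log\nu_\hbar(G_i^{[n]})\le|\Sigma_i|\,(2nC\hbar^{-1/2}+C/\hbar).
\]
Thus $\log\ell(G_i)\le C\hbar^{-1/2}|\Sigma_i|$, and the lemma follows.
\end{proof}

Fix a smooth probability density supported inside the unit square, and let $g_Q$ be its translate to a unit square $Q$ of the integer grid. For an integer $l\ge1$, let the \emph{ring} be the set of unit squares in $[-l,l]^2$ that touch the boundary. Let $N_l^\pm$ be the event that $\pm\varphi(g_Q)>0$ for all $Q$ in the ring.

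\begin{lemma}\label{lem:peierls}
Let $\lambda\beta^2>m^2$. There is $c>0$ such that the following holds for small $\hbar$. If $\nu_\hbar$ is pure, then it is not invariant under $\varphi\mapsto-\varphi$. Moreover $\nu_\hbar^+(N_l^-)\le e^{-cl/\hbar}$ for all $l\ge1$.
\end{lemma}

\begin{proof}
Call a vertex of the grid \emph{bad} if the four numbers $\varphi(g_Q)$ around it are neither all positive nor all negative. Let $\Lambda=(-1,1)^2$. We have $U(y)\ge c(|y|-a)^2$. By Poincar\'e's inequality there is therefore $\sigma>0$ such that $S_\Lambda(z)\ge\sigma$, unless the four numbers around the origin all lie within $a/2$ of $a$ or all within $a/2$ of $-a$. Choose a smooth function $F$ of these numbers, with values in $[-\sigma,0]$, that vanishes in those two cases and equals $-\sigma$ when the origin is bad. Then $F+S_\Lambda\ge0$.

Any $n$ vertices include at least $n/4$ in one coset of $(2\mathbb Z)^2$. By Lemma~\ref{lem:chess} and Markov's inequality, for small $\hbar$ they are all bad with probability at most $e^{-\sigma n/8\hbar}$. In particular there is a.s.\ no infinite self-avoiding path of bad vertices.

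Consider the edges that separate a square with $\varphi(g_Q)<0$ from one with $\varphi(g_Q)\ge0$. Their endpoints are bad, and every vertex meets an even number of them. So they decompose into finite simple circuits. If $N_l^-$ and a distant translate of $N_l^+$ both occur, one of these circuits surrounds one of the two rings. This has probability at most
\[
2\sum_{n\ge8l}n3^ne^{-\sigma n/8\hbar}\le e^{-2cl/\hbar}.
\]
A pure translation invariant state is mixing, so $\nu_\hbar(N_l^-)\,\nu_\hbar(N_l^+)\le e^{-2cl/\hbar}$. On the other hand $\nu_\hbar(N_1^-)+\nu_\hbar(N_1^+)\ge1-e^{-\sigma/8\hbar}$. So the state cannot be even. Finally, $\nu_\hbar^+$ is pure by Theorems~\ref{thm:main} and~\ref{thm:pure}, and $\psi^-\le\psi^+$ gives $\nu_\hbar^+(N_l^-)\le\nu_\hbar^-(N_l^-)=\nu_\hbar^+(N_l^+)$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
Any limit of $\nu_\hbar^{\rho,0}$ is even, and $\nu_\hbar^+$ is even if it equals $\nu_\hbar^-$. So the last statement of the theorem follows from Lemma~\ref{lem:peierls}.

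By symmetry it suffices to prove the large deviation principle for $\nu_\hbar^+=\mathrm{Law}(\hbar^{1/2}W+\psi_\hbar)$. The $\psi_\hbar$ lie in a fixed ball of $L^\infty$, which is compact in $\cX$. So the family is exponentially tight. By \cite[Theorem 4.1.11 and Corollary 4.2.6]{DZ}, it is then enough to show, for every $z\in\cX$, that
\begin{equation}\label{eq:ldp}
\inf_{O\ni z}\limsup_{\hbar\to0}\hbar\log\nu_\hbar^+(O)\le-S^+(z)\le\inf_{O\ni z}\liminf_{\hbar\to0}\hbar\log\nu_\hbar^+(O).
\end{equation}
Here $O$ runs over the open sets of the weak topology generated by $C_c^\infty$.

\textbf{Step 1. Fields of finite action.} Let $S(z)<\infty$. If $\lambda\beta^2<m^2$, then $U(y)\ge cy^2$, so $z\in H^1$.

Suppose that $\lambda\beta^2>m^2$. By Poincar\'e's inequality, on each $2\times2$ block $\Lambda$ of the grid we have $\|z\mp a\|_{L^2(\Lambda)}^2\le CS_\Lambda(z)$ for one choice of sign. Far from the origin $S_\Lambda(z)$ is small, so overlapping blocks have the same sign. Hence $z-a\in H^1$ or $z+a\in H^1$.

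Suppose that $\lambda\beta^2=m^2$. Then $U$ increases with $|y|$, and $y^2\le\varepsilon+C_\varepsilon U(y)$ for every $\varepsilon>0$. So $R^{-2}\int_{D_{2R}}z^2\dd x\to0$. The functions $z_R=\chi_1(\cdot/R)z\in H^1$ therefore satisfy $\limsup_RS(z_R)\le S(z)$.

In all cases $S(a+\cdot)$ is continuous on $H^1$. Consequently, if $S^+(z)<\infty$ and $\varepsilon>0$, every weak neighbourhood of $z$ contains a point $a+\eta$ with $\eta\in C_c^\infty$ and $S(a+\eta)\le S^+(z)+\varepsilon$.

\textbf{Step 2. The first inequality in \eqref{eq:ldp}.} Let $0<s<S(z)$ and choose an open square $\Lambda$ with $S_\Lambda(z)>s$. The sublevel sets of $S_\Lambda$ are compact in $L^2(\Lambda)$. So $S_\Lambda>s$ on a neighbourhood of $z$ defined by finitely many test functions in $\Lambda$. Choose $F\in\Cyl_b$ with values in $[-s,0]$ that vanishes off this neighbourhood and equals $-s$ on a smaller neighbourhood $O$. Lemma~\ref{lem:chess} with $|\Sigma|=1$ gives $\hbar\log\nu_\hbar^+(O)\le-s+C\hbar^{1/2}$.

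This proves the inequality whenever $S^+(z)=S(z)$. By Step 1, the only other case is $a>0$ and $z+a\in H^1$. Then $N_l^-$ is a neighbourhood of $z$ for all large $l$, and Lemma~\ref{lem:peierls} applies.

\textbf{Step 3. The second inequality in \eqref{eq:ldp}.} The only zero of $S^+$ is the constant $a$. By Step 2 and tightness, $\br{\psi_\hbar-a,g}\to0$ in probability for every $g\in C_c^\infty$. As the $\psi_\hbar$ are uniformly Lipschitz, $\psi_\hbar(x)\to a$ in probability for every $x$.

Let $\eta\in C_c^\infty$, let $O$ be a neighbourhood of $a+\eta$, and let $s>S(a+\eta)$. Choose $f\in\Cyl_b$ with $0\le f\le s$, $f(a+\eta)=0$, and $f=s$ off $O$. Theorem~\ref{thm:main} gives
\[
-\hbar\log\nu_\hbar^+(e^{-f/\hbar})\le\E f(\hbar^{1/2}W+\psi_\hbar+\eta)+\int\big(e_\hbar(\psi_\hbar+\eta)-e_\hbar(\psi_\hbar)\big)\dd x .
\]
We have $[\psi_\hbar+\eta]=[\psi_\hbar]$ and $\E\nabla\psi_\hbar=0$. So by \eqref{eq:classical} the right side tends to $S(a+\eta)$. Since $\nu_\hbar^+(O)\ge\nu_\hbar^+(e^{-f/\hbar})-e^{-s/\hbar}$, we get $\liminf_{\hbar\to0}\hbar\log\nu_\hbar^+(O)\ge-S(a+\eta)$. Step 1 completes the proof.
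\end{proof}

\appendix

\section{Wick ordered cosine}\label{app:cos}

\begin{proof}[Proof of Lemma \ref{lem:cos}]
\textbf{Proof of 1.} We omit $x$ from the notation. Given $T<T'$, define $t_j$ by $\br{t_j}=\min(2^j\br T,\br{T'})$. Let $G\in\cD$ be complex, and let $G_j$ be any integrable $\cF_{t_j}$-measurable variables. The martingale property gives
\begin{equation}\label{eq:telescope}
\E[(M_{T'}-M_T)G]=\sum_{j\ge0}\E[(M_{t_{j+1}}-M_{t_j})(G-G_j)].
\end{equation}
Since $|M_t|=\alpha_t$, the $j$-th increment has modulus at most $3\alpha_{t_j}$ and second moment at most $(4^\kappa-1)\alpha_{t_j}^2$. Taking $G_j=\E_{t_j}G$ and using \eqref{eq:tail}, we get
\[
|\E[(M_{T'}-M_T)G]|\le C\kappa^{1/2}\br T^{\kappa-1/2}\|G\|_\cD .
\]
For $G=e^{i\beta\zeta}$, comparison with $e^{i\beta\E_t\zeta}$ gives $\|G\|_\cD\le m+\beta[\zeta]$. This proves the existence of $P_x$ and part 1.

\textbf{Proof of 2.} For \eqref{eq:first} take $T=0$ and $G=e^{i\beta\zeta}(e^{i\beta\xi}-1)$. Replacing $\zeta,\xi$ by $\E_t\zeta,\E_t\xi$ changes $G$ by at most $\beta^2N\br t^{\kappa-1}|\xi|+\beta|\xi-\E_t\xi|$. So $\|G\|_\cD\le C_N\|\xi\|_\cD$, and \eqref{eq:first} follows.

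The left side of \eqref{eq:second} is at most $\lim_{T'\to\infty}|\E[M_{T'}G]|$, where now
\[
G=e^{i\beta\zeta}(e^{i\beta s\xi}-1)(e^{i\beta(1-s)\xi}-1).
\]
Take $T=0$, and let $G_j$ be the same function of $\E_{t_j}\zeta$ and $\E_{t_j}\xi$. Then $|G|\le\beta^2s(1-s)\xi^2$ and
\[
|G-G_j|\le Cs(1-s)\Big(\xi^2|\zeta-\E_{t_j}\zeta|+(|\xi|+|\E_{t_j}\xi|)\,|\xi-\E_{t_j}\xi|\Big).
\]
By regularity and \eqref{eq:tail}, $\E|G-G_j|\le C_Ns(1-s)\br{t_j}^{-1/2}\|\xi\|_2\|\xi\|_\cD$. Insert this in \eqref{eq:telescope} and use $\sum_j\alpha_{t_j}\br{t_j}^{-1/2}\le C$, the sum being over the nonzero increments.

\textbf{Proof of 3.} Let $\chi\in C_c^\infty$ equal $1$ on the support of $g$. The continuous $H^{-1}$-valued martingale $\chi M_t$ has quadratic variation at most
\[
C\int_0^\infty\alpha_t^2\int_{\R^2}\frac{\mathrm dk}{(|k|^2+m^2)(|k|^2+\br t)^2}\dd t\le C\int_0^\infty\br t^{2\kappa-2}\log(2+t)\dd t<\infty .
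\]
This bound is deterministic, so $\|\chi M\|_{H^{-1}}$ has Gaussian tails. The mollified expression is $\lambda\operatorname{Re}\br{\chi M^\varepsilon,e^{i\beta\psi^\varepsilon}(e^{i\beta g}-1)}$, where $M^\varepsilon$ is the Wick ordered exponential of the mollified $W$ and $\psi^\varepsilon$ is the mollified $\psi$. We have $\chi M^\varepsilon\to\chi M$ in $H^{-1}$ in probability. Also $\psi^\varepsilon\to\psi$ in $C^1$, uniformly over $N$-regular $\psi$. Both claims follow.
\end{proof}

\section{Stochastic optimal control}\label{app:control}

\begin{proof}[Proof of Proposition \ref{prop:fv}]
The argument adapts those of \cite{Bar,GM} to the resolvent decomposition. Fix $\rho,h$ and $f\in\Cyl$. For continuous $z$ and $t\le T<\infty$ put
\[
\Phi^T(z)=\lambda\alpha_T\int\rho\cos\beta z\dd x-\br{h,z}+f(z),\qquad\cV_t^T(z)=-\log\E e^{-\Phi^T(z+W_T-W_t)} .
\]
The gradient $\nabla\cV_t^T(z)$ is the average of $\nabla\Phi^T(z+W_T-W_t)$ under the normalized weight $e^{-\Phi^T}$. It is bounded and supported in a fixed compact set.

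\textbf{Step 1. Estimates for fixed $\rho$.} For bounded complex $g$, the process $T\mapsto\alpha_T\int\rho g\,e^{i\beta(W_T-W_t)}\dd x$ is a martingale. Its quadratic variation after time $T\ge t$ is at most
\[
C\|\rho g\|^2\int_T^\infty\alpha_s^2\br s^{-2}\dd s<\infty .
\]
So it converges and has Gaussian tails, uniformly for $\|\rho g\|$ bounded. The cosine term of $\Phi^T(z+W_T-W_t)$ is the real part of such a martingale, with $g=\lambda e^{i\beta z}$. The same holds for its derivatives in bounded directions $g_1,g_2$, with $g$ a multiple of $g_1e^{i\beta z}$ or $g_1g_2e^{i\beta z}$.

Hence the normalized weights are bounded in every $L^p(\PP)$, uniformly in $z$ and $T$. It follows that $\cV_t^T(z)$ converges to a limit $\cV_t(z)$ and that $\nabla\cV_t^T(z)\to\nabla\cV_t(z)$ in $L^2$, uniformly in $z$ and locally uniformly in $t$. The Hessian of $\cV_t^T$ is the mean of the Hessian of $\Phi^T$ minus the covariance of its gradient. Therefore
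\[
\|\nabla\cV_t^T(z)-\nabla\cV_t^T(z')\|\le C_t\|z-z'\|_\infty,
\]
with $C_t$ locally bounded in $t$ and independent of $T$.

Since $J_t$ maps $L^2$ to $L^\infty$, the feedback equation
\begin{equation}\label{eq:feedback}
\mathrm dX_t=-J_t^2\nabla\cV_t^T(X_t)\dd t+\mathrm dW_t
\end{equation}
has a unique strong solution from any initial time and value, also for $T=\infty$. By Gronwall's lemma the solutions converge on bounded time intervals as $T\to\infty$.

\textbf{Step 2. Verification.} Let $\tau\le T<\infty$. Along an uncontrolled path $z+W_t-W_\tau$, the process $e^{-\cV_t^T}$ is a martingale. The Clark--Ocone formula gives
\[
\mathrm d\cV_t^T=\br{J_t\nabla\cV_t^T,\mathrm dB_t}+\tfrac12\|J_t\nabla\cV_t^T\|^2\dd t .
\]
By Girsanov's theorem, the solution of \eqref{eq:feedback} started at $(\tau,z)$ has the law of the uncontrolled path under the normalized weight $e^{-\Phi^T}$. For $u\in\HH_a$, absolute continuity allows us to replace $\mathrm dB_t$ by $\mathrm dB_t+u_t\dd t$ in the last identity. With $X_t^u=W_t+I_t(u)$ this gives
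\begin{equation}\label{eq:verification}
\E\Big[\Phi^T(X_T^u)+\frac12\int_\tau^T\|u_t\|^2\dd t\Big]=\E\,\cV_\tau^T(X_\tau^u)+\frac12\E\int_\tau^T\|u_t+J_t\nabla\cV_t^T(X_t^u)\|^2\dd t .
\end{equation}

\textbf{Step 3. An estimate uniform in $\rho$.} Let $X$ solve \eqref{eq:feedback} from $(t,z)$. By Step 2,
\[
\nabla\cV_t^T(z)=\E\big[-\lambda\beta\rho\,\alpha_T\sin\beta X_T-h+\nabla f(X_T)\big].
\]
By It\^o's formula, the drift of $\alpha_s\sin\beta X_s(x)$ is $-\beta\alpha_s\cos(\beta X_s(x))\,J_s^2\nabla\cV_s^T(X_s)(x)$. So the bounded function $n(t)=\alpha_t^{-1}\sup_z\|\nabla\cV_t^T(z)\|_\infty$ satisfies
\[
n(t)\le|\lambda|\beta+\|h\|_\infty+|f|_{1,\infty}+|\lambda|\beta^2\int_t^T\alpha_s^2\br s^{-2}n(s)\dd s .
\]
We have $\int_0^\infty\alpha_s^2\br s^{-2}\dd s=m^{-2}(1-2\kappa)^{-1}$. Gronwall's lemma gives
\begin{equation}\label{eq:gradient}
\|\nabla\cV_t^T(z)\|_\infty\le C_0\big(|\lambda|\beta+\|h\|_\infty+|f|_{1,\infty}\big)\alpha_t .
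\end{equation}
Now let $f=0$. By the Cameron--Martin formula, $h+\nabla\cV_t^T(z)$ equals the gradient for $h=0$ evaluated at $z+(J_t-J_T)h$. So $\|h+\nabla\cV_t^T(z)\|_\infty\le C_0|\lambda|\beta\alpha_t$. Both bounds persist for $T=\infty$.

\textbf{Step 4. Conclusion.} By \eqref{eq:gradient} and the fixed compact support, $\|J_t\nabla\cV_t^T\|\le C\br t^{\kappa-1}$ with $C$ independent of $T$. So the feedback controls converge in $\HH_a$, and the description of the laws in Step 2 holds for $T=\infty$. The right side of \eqref{eq:verification} converges for the same reason. On the left side, $\alpha_T\|I(u)-I_T(u)\|\to0$ in $L^2(\PP)$. By part 1 of Lemma~\ref{lem:cos},
\[
\E\,\Phi^T(X_T^u)\to\lambda\int\rho(x)P_x(\psi(x))\dd x-\E\br{h,\psi}+\E f(W+\psi),\qquad\psi=I(u).
\]
Thus \eqref{eq:verification} holds for $T=\infty$. Among controls with prescribed values on $[0,\tau]$, the unique optimal one therefore follows the feedback rule $u_t=-J_t\nabla\cV_t(X^u_t)$ after time $\tau$.

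Take $\tau=0$ and $f=0$. By Lemma~\ref{lem:local} the optimal control is $\mathsf R\bar\psi$, where $\bar\psi$ is the unique minimizer of $\cE$, and the minimum is $\cV_0(0)=-\log Z^{\rho,h}$. The bound in part 1 follows from Step 3, since $\int_0^\infty J_t^2h\dd t=L^{-1}h$ and $\int_0^\infty\alpha_t\br t^{-2}\dd t\le2m^{-2}$. Part 2 follows from Step 2 and from the fact that \eqref{eq:feedback} determines $(W_s)_{s\le t}$ from $(X_s)_{s\le t}$.

For part 3, prescribe $u=\mathsf R\bar\psi$ on $[0,\tau]$. This means $p_t=\E_t\bar\psi$ for $t\le\tau$. By \eqref{eq:local}, the least total cost of such a control with $I(u)=\psi$ is $\cE_\tau(\psi)+\E f(W+\psi)$. So this functional has a unique minimizer $\psi^f$. Given $\cF_\tau$, both $\bar\varphi$ and $W+\psi^f$ are distributed as $X_\tau+W-W_\tau$ under a weight, and the two weights differ by the factor $e^{-f}$. This identifies the law of $W+\psi^f$. It also shows that including $f$ changes $\cV_\tau(X_\tau)$ by $-\log\E_\tau e^{-f(\bar\varphi)}$, which gives the value of the minimum. Part 4 follows from \eqref{eq:gradient} and \eqref{eq:J}.
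\end{proof}

\begin{thebibliography}{99}
\bibitem{AKR} S.~Albeverio, Yu.~G.~Kondratiev and M.~R\"ockner. Ergodicity for the stochastic dynamics of quasi-invariant measures with applications to Gibbs states. \emph{J. Funct. Anal.} 149 (1997).
\bibitem{Bar} N.~Barashkov. A stochastic control approach to Sine Gordon EQFT. arXiv:2203.06626.
\bibitem{BG1} N.~Barashkov and M.~Gubinelli. A variational method for $\Phi^4_3$. \emph{Duke Math. J.} 169 (2020).
\bibitem{BG2} N.~Barashkov and M.~Gubinelli. On the variational method for Euclidean quantum fields in infinite volume. arXiv:2112.05562.
\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier. Stochastic dynamics and the Polchinski equation: an introduction. arXiv:2307.07619.
\bibitem{BD} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures. \emph{Comm. Pure Appl. Math.} 77 (2024).
\bibitem{BoD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26 (1998).
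\bibitem{CGW} A.~Chandra, T.~S.~Gunaratnam and H.~Weber. Phase transitions for $\phi^4_3$. \emph{Comm. Math. Phys.} 392 (2022).
\bibitem{Col} S.~Coleman. More about the massive Schwinger model. \emph{Ann. Physics} 101 (1976).
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{EM} A.~El Alaoui and A.~Montanari. An information-theoretic view of stochastic localization. arXiv:2109.00709.
\bibitem{Eld} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem{Fr} J.~Fr\"ohlich. Classical and quantum statistical mechanics in one and two dimensions: two-component Yukawa and Coulomb systems. \emph{Comm. Math. Phys.} 47 (1976).
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon. Phase transitions and reflection positivity I. \emph{Comm. Math. Phys.} 62 (1978).
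\bibitem{FP} J.~Fr\"ohlich and Y.~M.~Park. Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. \emph{Comm. Math. Phys.} 59 (1978).
\bibitem{FSe} J.~Fr\"ohlich and E.~Seiler. The massive Thirring--Schwinger model (QED$_2$): convergence of perturbation theory and particle structure. \emph{Helv. Phys. Acta} 49 (1976).
\bibitem{FSi} J.~Fr\"ohlich and B.~Simon. Pure states for general $P(\phi)_2$ theories: construction, regularity and variational equality. \emph{Ann. of Math.} 105 (1977).
\bibitem{GJ} J.~Glimm and A.~Jaffe. \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed. Springer, 1987.
\bibitem{GJS} J.~Glimm, A.~Jaffe and T.~Spencer. Phase transitions for $\varphi^4_2$ quantum fields. \emph{Comm. Math. Phys.} 45 (1975).
\bibitem{GM} M.~Gubinelli and S.-J.~Meyer. The FBSDE approach to sine-Gordon up to $6\pi$. arXiv:2401.13648.
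\bibitem{GP} M.~Gubinelli and P.~Paulovics. Composite local observables of sine-Gordon via stochastic analysis. arXiv:2611.14296.
\bibitem{HK} D.~N.~Hoover and H.~J.~Keisler. Adapted probability distributions. \emph{Trans. Amer. Math. Soc.} 286 (1984).
\bibitem{JSW} J.~Junnila, E.~Saksman and C.~Webb. Imaginary multiplicative chaos: moments, regularity and connections to the Ising model. \emph{Ann. Appl. Probab.} 30 (2020).
\bibitem{Loeb} P.~A.~Loeb. Conversion from nonstandard to standard measure spaces and applications in probability theory. \emph{Trans. Amer. Math. Soc.} 211 (1975).
\bibitem{Mey} S.-J.~Meyer. An FBSDE construction of the sine-Gordon EQFT for $\beta^2<\frac67\,8\pi$ and perturbative renormalization in the full subcritical regime. arXiv:2607.20632.
\bibitem{NSZ} D.~Nam, A.~Sly and L.~Zhang. Ising model on trees and factors of IID. arXiv:2012.09484.
\bibitem{Pel} J.~Pelai\v c. The subcritical finite-volume massive sine-Gordon model. arXiv:2508.13778.
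\bibitem{Top} D.~M.~Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26 (1978).
\end{thebibliography}

\end{document}
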